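\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{property}{Property}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Rh}{\widehat{\mathbb R}}
\newcommand{\Rst}{\widehat{\mathbb R}_{\st}}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Strict transfer operator approaches]{Nested arcs and a short proof of the existence of strict transfer operator approaches}
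\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pohl and Wabnitz proved that a geometrically finite Fuchsian group with a set of branches admits a strict transfer operator approach, so that its twisted Selberg zeta functions are Fredholm determinants. We give a short, constructive proof. It takes place on the boundary circle and uses triples of nested arcs as states. Neither branch reduction nor identity elimination is needed. The same argument applies to every non-cocompact geometrically finite Fuchsian group with a hyperbolic element.
\end{abstract}

\maketitle

\section{Introduction}

Transfer operators give access to the spectral theory of a hyperbolic orbisurface through its geodesic flow. They work best when they come from a uniformly expanding discretization of the flow that counts each periodic geodesic exactly once. In this article we construct such discretizations by elementary means.

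\subsection*{Motivation}

Let $\Gamma$ be a geometrically finite Fuchsian group. Let $\chi$ be a finite-dimensional representation of $\Gamma$ with \emph{non-expanding cusp monodromy}, which means that all eigenvalues of $\chi(p)$ have modulus one whenever $p$ is parabolic. For large $\operatorname{Re}s$, the twisted Selberg zeta function is
\[
 Z_{\Gamma,\chi}(s)=\prod_{[g]}\prod_{k=0}^\infty\det\bigl(1-\chi(g)e^{-(s+k)\ell(g)}\bigr),
\]
where $[g]$ runs through the primitive hyperbolic conjugacy classes and $\ell(g)$ is the displacement length.

For the modular group and trivial $\chi$, Mayer~\cite{Mayer} expressed this function by Fredholm determinants of the transfer operator of the Gauss map. That map arises from the Farey tessellation by treating consecutive turns around one vertex as a single step~\cite{Series}. Such cuspidal accelerations have been used for many other groups; see, e.g., \cite{BS, Morita, MP, Marchese}. Fedosova and Pohl~\cite{FP} isolated five properties of a discretization, under the name \emph{strict transfer operator approach}, that yield a determinant formula for all $\chi$ as above.

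Pohl and Wabnitz~\cite{PW} showed that these properties can be achieved whenever the geodesic flow has a cross section of a certain kind, called a \emph{set of branches}. Their proof rearranges and enlarges the set of branches, optionally reduces it, eliminates identity transitions, and then accelerates. Sets of branches are constructed in~\cite{Pohl, Wabnitz} under an additional condition on~$\Gamma$. The survey~\cite{Survey} names these works as the state of the art. Referring to work in progress, it states the existence of strict transfer operator approaches for all non-compact geometrically finite orbisurfaces as an expectation.

\subsection*{Main results}

We give a new proof of the main theorem of~\cite{PW}.

\begin{theorem}[Pohl--Wabnitz]\label{thmA}
If a geometrically finite Fuchsian group contains a hyperbolic element and has a set of branches, then it admits a strict transfer operator approach, with an explicit structure tuple.
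\end{theorem}

Elementary groups are handled directly in Example~\ref{ex:elem}. For all other groups the construction accepts any set of branches as input, including those with infinite transition sets. The resulting structure tuple is given in Theorem~\ref{thm:main}; in general it differs from the one in~\cite{PW}. A Dirichlet polygon can serve as input as well, which removes the hypothesis on branches.

\begin{theorem}\label{thmB}
Every non-cocompact geometrically finite Fuchsian group with a hyperbolic element admits a strict transfer operator approach, with an explicit structure tuple.
\end{theorem}

By \cite[Theorem~4.2]{FP}, the $\chi$-twisted transfer operators $\mathcal L_{s,\chi}$ of a strict transfer operator approach are nuclear of order zero on a Banach space of holomorphic functions for large $\operatorname{Re}s$. They satisfy $Z_{\Gamma,\chi}(s)=\det(1-\mathcal L_{s,\chi})$ there, and the operators and the identity continue meromorphically to~$\C$. We use this result only to record the following consequence.

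\begin{coroll}
For $\Gamma$ as in Theorem~\ref{thmA} or~\ref{thmB} and any $\chi$ with non-expanding cusp monodromy, $Z_{\Gamma,\chi}$ is the Fredholm determinant of a transfer operator family and continues meromorphically to~$\C$.
\end{coroll}

We outline the proof. From a set of branches we keep only the arcs that its translates cut off from the boundary circle. A geodesic is coded by a decreasing sequence of these arcs. Our states, called \emph{gates}, are the triples $U\supset V\supset W$ of consecutive arcs with $\overline W\subseteq U$. Three observations then do the work.
\begin{enumerate}[label=(\alph*)]
\item Between two gates, all arcs share an endpoint. So the transitions between gates form finitely many parabolic families, up to finitely many single transitions (Proposition~\ref{prop:follow}).
\item The gap between $W$ and $U$ gives each gate a canonical complex disk. The Schwarz--Pick lemma yields all contraction properties at once (Lemma~\ref{lem:disks}).
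\item The finitely many orbits of gates have representatives with disjoint arcs (Lemma~\ref{lem:reps}). This replaces identity elimination, and the periodic orbits are then counted by a single shift along an axis (Section~\ref{sec:per}).
\end{enumerate}

Several ideas are taken from~\cite{PW}. Passing to gates is essentially the acceleration rule of \cite[Section~6]{PW}, which discards a crossing if it shares a cusp with both of its neighbors. Lemmas~\ref{lem:shrink}, \ref{lem:complete} and~\ref{lem:succ} have counterparts in \cite[Sections~3.3 and~3.9]{PW}. Shrinking arcs by hyperbolic elements is used in \cite[Section~3.4]{PW} to fit them into one chart. For lattices, Proposition~\ref{prop:polygon} is related to the existence of quasi-ideal fundamental polygons, for which see~\cite{AKU} and its references. No result of these papers enters our proofs.

Section~\ref{sec:geom} lists the textbook facts that we use. Section~\ref{sec:arcs} contains the definitions and produces the required families of arcs. Section~\ref{sec:acc} treats gates, Section~\ref{sec:exist} verifies the five properties, and Section~\ref{sec:ex} gives an example. Section~\ref{sec:branches} is needed only for Theorem~\ref{thmA}, and Section~\ref{sec:polygon} only for Theorem~\ref{thmB}.

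\section{Elements of hyperbolic geometry}\label{sec:geom}

Let $\Gamma\subseteq\PSL_2(\R)$ be a geometrically finite Fuchsian group with a hyperbolic element. It acts on the upper half-plane $\HH$, on the circle $\Rh=\R\cup\{\infty\}$ and on the sphere $\widehat\C$. Let $\Lambda$ be its limit set. The fixed points of its parabolic elements are called \emph{cuspidal}. We put
\[
 \Rst=\Lambda\setminus\{\text{cuspidal points}\},\qquad M_{\st}=M\cap\Rst\quad\text{for } M\subseteq\Rh,
\]
and $\N=\{1,2,\dots\}$. An \emph{arc} is a component of the complement of two distinct points in $\Rh$. Two geodesics, or two arcs, \emph{cross} if the endpoints of one separate the endpoints of the other. Lengths and distances in $\Rh$ are visual angles seen from~$i$.

Except in Section~\ref{sec:stoa}, $\Gamma$ is from now on non-elementary. The following facts can be found in \cite[Chapters~5 and 8--10]{Beardon}; the third is due to Beardon and Maskit~\cite{BM}.

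\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\Lambda$ is infinite and lies in the closure of every $\Gamma$-orbit in $\Rh$.
\item\label{H2} There are finitely many orbits of cuspidal points. The stabilizer of a cuspidal point is generated by one parabolic element. The fixed points of a hyperbolic element $h$ lie in $\Rst$. We have $h=h_0^m$ with unique $m\in\N$ and primitive $h_0$, and the centralizer of $h$ is $\langle h_0\rangle$.
\item\label{H3} A point $x\in\Rh$ lies in $\Rst$ if and only if some sequence in the orbit $\Gamma i$ tends to $x$ within bounded distance of one, and hence of any, geodesic ending at~$x$.
\item\label{H4} A closed Dirichlet polygon $\F$ is convex and has finitely many sides. Its translates tile $\HH$, and its side-pairings generate $\Gamma$. Its set $\partial_\infty\F$ of points at infinity has finitely many components, and $\Gamma\partial_\infty\F=\Rh\setminus\Rst$.
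\end{enumerate}

Applying the powers of a parabolic element to a point of $\Rst$, we see that $\Rst$ accumulates at each cuspidal point from both sides.

\begin{lemma}\label{lem:shrink}
Let $u,v\in\Rh\setminus\Rst$ be distinct and let $\varepsilon>0$. Then $\gamma u$ and $\gamma v$ have distance at least $\varepsilon$ for only finitely many $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
For such $\gamma$, the geodesic from $\gamma u$ to $\gamma v$ passes within a bounded distance of~$i$. So $\gamma^{-1}i$ lies within a bounded distance of the geodesic from $u$ to $v$. If there were infinitely many such $\gamma$, these points would accumulate at $u$ or $v$, contrary to~\ref{H3}.
\end{proof}

\section{Transfer operator approaches, arc systems and sets of branches}\label{sec:arcs}

\subsection{Strict transfer operator approaches}\label{sec:stoa}

We restate the definition from~\cite{FP} and \cite[Section~3.7]{PW}. A \emph{structure tuple} consists of a finite set $A$, intervals $I_a\subseteq\Rh$ for $a\in A$, and, for each pair $a,b\in A$,
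\begin{itemize}
\item a finite set $C_{a,b}\subseteq\Gamma$,
\item a finite set $P_{a,b}\subseteq\Gamma$ of parabolic elements,
\item a family $(g_p)_{p\in P_{a,b}}$ in $\Gamma$.
\end{itemize}
Let $\mathcal T_{a,b}$ be the family formed by the elements of $C_{a,b}$ and the elements $g_pp^n$ with $p\in P_{a,b}$ and $n\in\N$. The group $\Gamma$ \emph{admits a strict transfer operator approach} if some structure tuple has the following five properties.

\begin{property}\label{P1}
For each $b\in A$, the sets $g^{-1}I_{a,\st}$ with $a\in A$ and $g$ in $\mathcal T_{a,b}$ are pairwise disjoint and have union $I_{b,\st}$. If $p\in P_{a,b}$ and $n\ge2$, then $p^n\notin P_{a,b}$.
\end{property}

The \emph{submaps}
\[
 g^{-1}I_{a,\st}\times\{b\}\to I_{a,\st}\times\{a\},\qquad (x,b)\mapsto(gx,a)\qquad(g\text{ in }\mathcal T_{a,b})
\]
then define a self-map $F$ of $\bigcup_a I_{a,\st}\times\{a\}$. The submaps of $F^n$ are their $n$-fold composites. Let $\Per_n$ be the set of $g\in\Gamma$ such that, for some $a\in A$, the map $(x,a)\mapsto(gx,a)$ on $g^{-1}I_{a,\st}\times\{a\}$ is a submap of $F^n$. Put $\Per=\bigcup_{n\in\N}\Per_n$.

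\begin{property}\label{P2}
The sets $\Per_n$ are pairwise disjoint.
\end{property}

\begin{property}\label{P3}
Each element of $\Per$ is hyperbolic, and its primitive lies in $\Per$. Each hyperbolic conjugacy class meets $\Per_n$ for exactly one $n$.
\end{property}

\begin{property}\label{P4}
If $g$ is the $m$-th power of a primitive hyperbolic element and its conjugacy class meets $\Per_n$, then it does so in exactly $n/m$ elements.
\end{property}

\begin{property}\label{P5}
There are open, connected and simply connected sets $\E_a\subseteq\widehat\C$ and an element $\xi\in\PSL_2(\R)$ such that for all $a,b\in A$, $g\in C_{a,b}$ and $p\in P_{a,b}$:
\begin{enumerate}[label=(\Roman*)]
\item $\overline{I_{a,\st}}\subseteq\E_a$;
\item $\xi\overline{\E_a}\subseteq\C$, so that $\E_a$ is bounded in the chart $\xi$, and $g\xi^{-1}\infty\notin\overline{\E_a}$;
\item $g^{-1}\overline{\E_a}\subseteq\E_b$;
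\item some compact subset of $\E_b$ contains $p^{-n}g_p^{-1}\overline{\E_a}$ for all $n\in\N$;
\item the fixed point of $p$ is not in $g_p^{-1}\overline{\E_a}$.
\end{enumerate}
\end{property}

\begin{example}\label{ex:elem}
Let $\Gamma$ be elementary. Up to conjugation, which preserves the five properties, $\Gamma$ is generated either by $h\colon z\mapsto\lambda z$ with $\lambda>1$, or by $h$ and $z\mapsto-1/z$ \cite[Theorem~2.4.3]{Katok}. Here $\Rst=\{0,\infty\}$. Take $A=\{1,2\}$ in the first case and $A=\{1\}$ in the second. Put
\[
 \E_1=\{|z|<\tfrac12\},\quad \E_2=\{|z|>2\}\cup\{\infty\},\quad C_{1,1}=\{h\},\quad C_{2,2}=\{h^{-1}\},
\]
and $I_a=\E_a\cap\Rh$. Let all other sets be empty, and let $\xi$ send $1$ to $\infty$. Properties~\ref{P1} and~\ref{P5} are clear. In both cases $\Per_n$ consists of exactly one element from each conjugacy class of $n$-th powers of primitive hyperbolic elements. This gives Properties~\ref{P2}--\ref{P4}.
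\end{example}

\subsection{Arc systems}

\begin{defi}
An \emph{arc system} is a $\Gamma$-invariant set $\W$ of arcs with the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\W$ consists of finitely many $\Gamma$-orbits. For each $W\in\W$, the set $\Rst$ meets $W$ and $\Rh\setminus\overline W$ but contains neither endpoint of $W$.
\item\label{A2} No two members of $\W$ cross.
\item\label{A3} Each point of $\Rst$ lies in arbitrarily short members.
\end{enumerate}
It is \emph{complete} if, in addition,
\begin{enumerate}[label=(A\arabic*),start=4]
\item\label{A4} each cuspidal point is the left endpoint of some member and the right endpoint of some member.
\end{enumerate}
The geodesic joining the endpoints of a member is called a \emph{wall}.
\end{defi}

Two consequences follow from \ref{A1} alone. First, $\Gamma$ acts freely on $\W$, since a nontrivial element preserving an arc is hyperbolic and fixes its endpoints. Second, by Lemma~\ref{lem:shrink},
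\begin{equation}\label{eq:finite}
 \text{for each $\varepsilon>0$, an arc contains only finitely many members of length $\ge\varepsilon$.}
\end{equation}
From \ref{A2} we get:
\begin{equation}\label{eq:nested}
 \text{two members that meet, and whose closures do not cover $\Rh$, are nested.}
\end{equation}

\subsection{Arc systems from sets of branches}\label{sec:branches}

A \emph{set of branches} is a finite family of sets $\mathrm C_1,\dots,\mathrm C_N$ of unit tangent vectors of $\HH$ subject to the axioms (B1)--(B7) of \cite[Definition~3.1]{PW}. We need only the following parts of these axioms.
\begin{itemize}
\item (B1): Some vector of $\mathrm C_j$ is tangent to the axis of a hyperbolic element of~$\Gamma$.
\item (B2), (B3): The closure of the set of base points of $\mathrm C_j$ is a complete geodesic $\beta_j$ with endpoints outside $\Rst$. All vectors of $\mathrm C_j$ point into the same open half-plane $H_j$ bounded by $\beta_j$. We write $I(\mathrm C_j)$ for the arc at infinity of $H_j$.
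\item (B4): The translates of the arcs $I(\mathrm C_j)$ cover $\Rst$.
\item (B6): Any two translates of the geodesics $\beta_j$ are equal or disjoint.
\item (B7): There are sets $\mathcal G(j,k)\subseteq\Gamma$, possibly infinite, such that the arcs $gI(\mathrm C_k)$ with $1\le k\le N$ and $g\in\mathcal G(j,k)$ lie in $I(\mathrm C_j)$ and cover $I(\mathrm C_j)_{\st}$. For such $k$ and $g$, each open geodesic segment from a base point of $\mathrm C_j$ to one of $g\mathrm C_k$ is nonempty and lies in $H_j$.
\end{itemize}

\begin{lemma}\label{lem:branches}
The translates of the arcs $I(\mathrm C_j)$ form an arc system.
\end{lemma}

\begin{proof}
Axioms (B1)--(B3) give \ref{A1}, and (B6) gives \ref{A2}. In (B7) we have $g\beta_k\ne\beta_j$, because the segments lie in $H_j$. So $gI(\mathrm C_k)\subsetneq I(\mathrm C_j)$. By (B4) and repeated use of (B7), each point of $\Rst$ lies in all terms of a strictly decreasing sequence of members. Their lengths tend to zero by~\eqref{eq:finite}, which gives~\ref{A3}.
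\end{proof}

\begin{lemma}\label{lem:complete}
Every arc system can be made complete by adding at most two orbits of arcs for each orbit of cuspidal points.
\end{lemma}

\begin{proof}
We treat one orbit of cuspidal points at a time. After conjugation, it contains $\infty$, with stabilizer generated by $T\colon z\mapsto z+1$. It suffices to find $u\in\R\setminus\Rst$ such that the vertical geodesic $\beta$ over $u$ crosses no wall and no translate of itself. Indeed, adding the orbits of $(-\infty,u)$ and $(u,+\infty)$ then preserves \ref{A1}--\ref{A3}. If some wall is vertical, we take it for $\beta$.

Otherwise all walls are semicircles. The bounded open intervals below them are pairwise nested or disjoint. They have Euclidean length at most~$1$, since no wall crosses its $T$-translate. Hence they do not cover $[0,1]$: by compactness and connectedness, one of them would have to contain $[0,1]$. Let $u\in[0,1]$ be uncovered. Then $\beta$ meets no wall. The intervals cover $\Rst$ by \ref{A3}, so $u\notin\Rst$.

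Remove all walls from $\HH$, and let $R$ be the component containing $\{\operatorname{Im}z>1\}$. Then $\beta\subseteq R=TR$. Suppose that $\gamma\beta$ crosses $\beta$ for some $\gamma\in\Gamma$. Then $\gamma R=R$ and $\gamma\infty\ne\infty$. For large $n$, the element $T^n\gamma$ has large trace in absolute value and so is hyperbolic. It preserves $R$, so its attracting fixed point is a limit of points of~$R$. This is impossible, because that point lies in an open interval below a wall, whereas $R$ lies outside each of the semicircles.
\end{proof}

\subsection{Arc systems from fundamental polygons}\label{sec:polygon}

\begin{prop}\label{prop:polygon}
If $\Gamma$ is not cocompact, then it has a complete arc system.
\end{prop}

\begin{proof}
Let $\F$ be as in \ref{H4}, with set of side-pairings $S$. The set $\partial_\infty\F$ is nonempty, since $\F$ is not compact. Let $X$ consist of one point from each of its components, and fix $c\in X$. By \ref{H4}, $\Gamma X$ meets every component of $\Rh\setminus\Rst$. These components are the cuspidal points and the components of $\Rh\setminus\Lambda$.

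Consider the graph with vertex set $\Gamma X$ and edges
\[
 \{\gamma c,\gamma v\},\qquad \gamma\in\Gamma,\quad v\in(X\cup Sc)\setminus\{c\}.
\]
It is infinite, and it is connected because $S$ generates $\Gamma$. Each edge bounds two arcs. If both meet $\Rst$, we put both into $\W$. Then \ref{A1} holds. So does \ref{A4}, because each cuspidal point belongs to an edge and $\Rst$ accumulates at it from both sides.

For \ref{A2}, mark each tile $\gamma\F$ by the point $\gamma c$. By convexity, the endpoints of an edge $\{\gamma c,\gamma v\}$ can be joined by a curve in the interior of $\gamma\F$ if $v\in X$, and in the interior of $\gamma\F\cup\gamma s\F$ if $v=sc$. The tiles used are marked by endpoints of the edge. So two edges with four distinct endpoints use different tiles and have disjoint curves. Hence the endpoints of one do not separate those of the other.

For \ref{A3}, let $x\in\Rst$ and $y\in\Lambda\setminus\{x\}$. By \ref{H3} there are distinct $\gamma_n\in\Gamma$ such that $\gamma_ni\to x$ within bounded distance of the geodesic from $y$ to $x$. The images of this geodesic under $\gamma_n^{-1}$ meet a fixed compact set. So, along a subsequence, $\gamma_n^{-1}x$ and $\gamma_n^{-1}y$ converge to two distinct points of $\Lambda$. Each of the two arcs between these points contains a vertex: either it meets $\Lambda$ and \ref{H1} applies, or it is a component of $\Rh\setminus\Lambda$. Choose a vertex $u$ in one arc, a vertex $v$ in the other, and a finite edge path $\sigma$ from $u$ to $v$. For large $n$, the points $\gamma_nu$ and $\gamma_nv$ separate $x$ from $y$.

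By Lemma~\ref{lem:shrink}, the diameter of the vertex set of $\gamma_n\sigma$ tends to zero. These vertices tend to $x$, because $\gamma_ni$ has constant distance from the geodesic joining $\gamma_nu$ and $\gamma_nv$. Thus, for large $n$, the path $\gamma_n\sigma$ stays in any prescribed short arc around $x$, and it starts and ends on different sides of $x$. As $x$ is not a vertex, one of its edges bounds a short arc containing $x$. This arc belongs to $\W$.
\end{proof}

\section{Cuspidal acceleration}\label{sec:acc}

From now on $\W$ is a complete arc system.

\subsection{Successors and gates}

A \emph{successor} of $W\in\W$ is a member that is maximal among those properly contained in $W$.

\begin{lemma}\label{lem:succ}
Each $W\in\W$ has only finitely many successors.
\end{lemma}

\begin{proof}
By \eqref{eq:nested} the successors are pairwise disjoint. By \eqref{eq:finite} each member $W'\subsetneq W$ lies in one of them. Suppose that there are infinitely many, and pick a point of $\Rst$ in each. A sequence of distinct such points converges from one side, say from the right, to some $x\in\Lambda\cap\overline W$.

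Some member $W'\subsetneq W$ contains almost all terms of this sequence. Indeed, if $x\in\Rst$, then $x\in W$ and we use \ref{A3}. If $x$ is cuspidal, we take a member with left endpoint $x$ and shrink it by the stabilizer of $x$. But $W'$ lies in a single successor, a contradiction.
\end{proof}

Let $W\in\W$ and $x\in W_{\st}$. By \ref{A3}, \eqref{eq:finite} and \eqref{eq:nested}, the members that contain $x$ and lie in $W$ form a sequence
\[
 W=W_0\supsetneq W_1\supsetneq W_2\supsetneq\cdots
\]
that shrinks to $x$. Each term is a successor of the previous one. We call this sequence the \emph{descent} from $W$ to $x$.

\begin{defi}
A \emph{gate} is a triple $t=(U_t,V_t,W_t)$ of members of $\W$ such that $V_t$ is a successor of $U_t$, $W_t$ is a successor of $V_t$, and $\overline{W_t}\subseteq U_t$. The gate is \emph{cuspidal} if $V_t$ and $W_t$ have a common cuspidal endpoint. In that case $q_t$ denotes the generator of the stabilizer of this point that satisfies $q_tV_t\subsetneq V_t$.
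\end{defi}

Here we use that two distinct nested arcs share at most one endpoint. The group $\Gamma$ acts freely on the gates, with finitely many orbits by Lemma~\ref{lem:succ}. By the gates of a descent we mean the gates formed by three consecutive terms.

\begin{lemma}\label{lem:first}
Every descent $(W_n)_{n\ge0}$ has a gate. If $W_0$ and $W_1$ have no common endpoint, the first gate is $(W_0,W_1,W_2)$. If they have the common endpoint $c$, it is $(W_{k-1},W_k,W_{k+1})$, where $W_k$ is the last term with endpoint $c$.
\end{lemma}

\begin{proof}
The first case is clear. In the second, $k$ exists because the descent shrinks to a point of $\Rst$, whereas $c\notin\Rst$. All of $W_0,\dots,W_k$ have the endpoint $c$, so no three of them form a gate. Finally, $\overline{W_{k+1}}\subseteq\overline{W_k}\setminus\{c\}\subseteq W_{k-1}$.
\end{proof}

We call a gate $t'$ a \emph{follower} of the gate $t$, and write $t\to t'$, if $t'$ is the first gate of the descent from $V_t$ to some point of $W_{t,\st}$. This relation is $\Gamma$-invariant. It holds between any two consecutive gates of a descent.

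\begin{prop}\label{prop:follow}
Let $t$ be a gate.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $t\to t'$, then $U_{t'}\subsetneq U_t$ and $W_{t'}\subsetneq W_t$. The set $W_{t,\st}$ is the disjoint union of the sets $W_{t',\st}$ over all followers $t'$.
\item If $t$ is not cuspidal, it has finitely many followers.
\item If $t$ is cuspidal, the fixed point of $q_t$ is an endpoint of $U_{t'}$ for each follower $t'$. The followers in a given $\Gamma$-orbit, if there are any, are the gates $q_t^nt^*$, $n\in\N$, for a unique gate $t^*$.
\end{enumerate}
\end{prop}

\begin{proof}
The inclusions in (i) hold by definition, and the sets $W_{t',\st}$ cover $W_{t,\st}$ by Lemma~\ref{lem:first}. For a follower $t'$, all descents from $V_t$ to points $x\in W_{t',\st}$ agree up to the term $W_{t'}$. So they all have $t'$ as their first gate. Thus $x$ determines $t'$, which proves disjointness.

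If $V_t$ and $W_t$ have no common endpoint, the followers are the triples $(V_t,W_t,W')$ with $W'$ a successor of $W_t$. There are finitely many of these.

Now let $c$ be a common endpoint of $V_t$ and $W_t$. We claim that, for a gate $t'$,
\begin{equation}\label{eq:fan}
 t\to t'\quad\Longleftrightarrow\quad U_{t'}\subseteq V_t\text{ and $c$ is an endpoint of both $U_{t'}$ and $V_{t'}$.}
\end{equation}
Lemma~\ref{lem:first} gives the forward implication. Conversely, under the conditions on the right, $V_{t'}$ is a proper subarc of $V_t$ that meets the successor $W_t$ near $c$. So $V_{t'}\subseteq W_t$. The descent from $V_t$ to a point of $W_{t',\st}$ therefore begins with $V_t,W_t$ and has the gate $t'$. Its last term with endpoint $c$ is $V_{t'}$, since $\overline{W_{t'}}\subseteq U_{t'}$. By Lemma~\ref{lem:first}, $t\to t'$.

If $c$ is not cuspidal, then $c\notin\Lambda$. Members with endpoint $c$ meet $\Lambda$, so their lengths are bounded below. By \eqref{eq:finite} there are finitely many choices for $U_{t'}$, and Lemma~\ref{lem:succ} completes the proof of (ii).

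Let $c$ be cuspidal and $t\to t'$. If $\gamma t'$ is also a follower, then $\gamma c=c$ by \eqref{eq:fan}, so $\gamma$ is a power of $q_t$. Again by \eqref{eq:fan}, $q_t^nt'$ is a follower if and only if $q_t^nU_{t'}\subseteq V_t$. In a coordinate with $c=\infty$, these two arcs are half-lines with the same direction, and $q_t$ is a translation in that direction. So the condition reads $n>n_0$ for some $n_0\in\Z$. This proves (iii), with $t^*=q_t^{n_0}t'$.
\end{proof}

\subsection{Disks and representatives}

For an arc $W$, let $B(W)\subseteq\widehat\C$ be the open round disk that is symmetric about $\Rh$ and meets $\Rh$ in $W$. For a gate $t$, let $d_t$ be the hyperbolic metric of $B(U_t)$. The set $\overline{B(W_t)}$ is a compact round disk in $B(U_t)$, hence a closed ball for $d_t$. Therefore
\[
 \E_t=\bigl\{z\in B(U_t): d_t\bigl(z,\overline{B(W_t)}\bigr)<1\bigr\}
\]
is a round disk. It satisfies
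\begin{equation}\label{eq:disk}
 \overline{W_t}\subseteq\E_t,\qquad \overline{\E_t}\subseteq B(U_t),\qquad \E_{\gamma t}=\gamma\E_t\quad(\gamma\in\Gamma).
\end{equation}

\begin{lemma}\label{lem:disks}
If $t\to t'$, then $\overline{\E_{t'}}\subseteq\E_t$.
\end{lemma}

\begin{proof}
Let $z\in\overline{\E_{t'}}$. There is $w\in\overline{B(W_{t'})}\subseteq\overline{B(W_t)}$ with $d_{t'}(z,w)\le1$. By the Schwarz--Pick lemma, the proper inclusion $B(U_{t'})\subsetneq B(U_t)$ strictly decreases the distance between distinct points. So $d_t(z,w)<1$.
\end{proof}

\begin{lemma}\label{lem:reps}
There is a set $A$ of representatives for the $\Gamma$-orbits of gates such that the arcs $W_a$, $a\in A$, are pairwise disjoint and no $U_a$ contains $\infty$.
\end{lemma}

\begin{proof}
Fix a hyperbolic $h\in\Gamma$ with attracting fixed point $x$ and repelling fixed point~$y$. Let $t$ be a gate. By \ref{A1} and \ref{H1} there is $\gamma\in\Gamma$ with $\gamma^{-1}y\notin\overline{U_t}$. Then $h^n\gamma\overline{U_t}$ shrinks to $x$ as $n\to\infty$. So $U_t$ can be moved into any neighborhood of any point of the infinite set $\Gamma x$. We use a different real point of $\Gamma x$ for each of the finitely many orbits.
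\end{proof}

\section{Existence of strict transfer operator approaches}\label{sec:exist}

Let $A$ be as in Lemma~\ref{lem:reps} and put $I_a=W_a$. For $a,b\in A$ we define the remaining data as follows.
\begin{itemize}
\item If $b$ is not cuspidal, put $C_{a,b}=\{g\in\Gamma: b\to g^{-1}a\}$. This set is finite by Proposition~\ref{prop:follow}(ii).
\item If $b$ is cuspidal and has followers in $\Gamma a$, then by Proposition~\ref{prop:follow}(iii) these are the gates $q_b^nra$, $n\in\N$, for a unique $r\in\Gamma$. Put $P_{a,b}=\{p\}$ with $p=q_b^{-1}$, and $g_p=r^{-1}$.
\item All other sets $C_{a,b}$ and $P_{a,b}$ are empty.
\end{itemize}
In each case, the family $\mathcal T_{a,b}$ has no repetitions and
\begin{equation}\label{eq:T}
 \mathcal T_{a,b}=\{g\in\Gamma: b\to g^{-1}a\}.
\end{equation}

\begin{thm}\label{thm:main}
For every complete arc system, this structure tuple has Properties~\ref{P1}--\ref{P5}.
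\end{thm}

For non-elementary groups, Theorem~\ref{thmA} follows from Theorem~\ref{thm:main} and Lemmas~\ref{lem:branches} and~\ref{lem:complete}, and Theorem~\ref{thmB} follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:polygon}. Example~\ref{ex:elem} covers the elementary groups. It remains to check the five properties.

\subsection{Property~\ref{P1}}

Each follower of $b$ can be written uniquely as $g^{-1}a$ with $a\in A$ and $g\in\Gamma$, and its innermost arc is $g^{-1}I_a$. So the required partition of $I_{b,\st}$ follows from \eqref{eq:T} and Proposition~\ref{prop:follow}(i). The condition on powers holds because $P_{a,b}$ has at most one element, and this element has infinite order.

\subsection{Properties~\ref{P2}, \ref{P3} and~\ref{P4}}\label{sec:per}

A \emph{path of length $n$} is a sequence of $n+1$ gates, each a follower of the previous one. By \eqref{eq:T}, composing $n$ submaps of $F$ amounts to traversing a path
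\[
 a_0\to g_1^{-1}a_1\to g_1^{-1}g_2^{-1}a_2\to\dots\to(g_n\cdots g_1)^{-1}a_n\qquad(a_j\in A).
\]
Every path starting in $A$ has this form. Hence
\begin{equation}\label{eq:path}
 g\in\Per_n\iff\text{for some $a\in A$, a path of length $n$ leads from $a$ to $g^{-1}a$.}
\end{equation}
In this situation $g^{-1}\overline{\E_a}\subseteq\E_a$ by Lemma~\ref{lem:disks}. So $g^{-1}$ has an attracting fixed point. Thus all elements of $\Per$ are hyperbolic.

Now let $g\in\Gamma$ be any hyperbolic element. Write $h=g^{-1}=h_0^m$ with $h_0$ primitive and $m\in\N$. Let $x$ be the attracting and $y$ the repelling fixed point of $h_0$, and consider the \emph{chain}
\[
 \{W\in\W: x\in W,\ y\notin W\}.
\]
Neither $x$ nor $y$ is an endpoint of a member. The chain is nonempty by \ref{A3} and totally ordered by \eqref{eq:nested}. The element $h_0$ maps it onto itself and strictly shrinks each of its arcs. The arcs of the chain inside a given one form the descent from that arc to $x$. So the chain is a two-sided infinite sequence of successors, which $h_0$ shifts forward. It has gates by Lemma~\ref{lem:first}. Numbering them in order as $(t_k)_{k\in\Z}$, we obtain $d\in\N$ with
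\[
 t_k\to t_{k+1}\qquad\text{and}\qquad h_0t_k=t_{k+d}\qquad(k\in\Z).
\]

\begin{lemma}\label{lem:axis}
Let $t$ be a gate and $n\in\N$. A path of length $n$ from $t$ to $ht$ exists if and only if $n=md$ and $t=t_k$ for some $k$.
\end{lemma}

\begin{proof}
Sufficiency is clear. Given such a path, Proposition~\ref{prop:follow}(i) shows that $hU_t\subseteq U_t$ and $hW_t\subseteq W_t$. An arc that $h$ maps into itself has $x$ in its closure and does not contain $y$. So $x\in W_t$ and $y\notin U_t$, which means that $t=t_k$ for some $k$. The path ends at $t_{k+md}$, so $x\in W_{t'}$ for every gate $t'$ on it. By Proposition~\ref{prop:follow}(i), the only follower of $t_j$ with this property is $t_{j+1}$. Hence $n=md$.
\end{proof}

Let $\gamma_k\in\Gamma$ be the unique element with $\gamma_kt_k\in A$. By \eqref{eq:path}, $\gamma g\gamma^{-1}$ lies in $\Per_n$ exactly if a path of length $n$ leads from $\gamma^{-1}a$ to $h\gamma^{-1}a$ for some $a\in A$. So Lemma~\ref{lem:axis} gives, for all $\gamma\in\Gamma$ and $n\in\N$,
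\begin{equation}\label{eq:key}
 \gamma g\gamma^{-1}\in\Per_n\iff n=md\ \text{ and }\ \gamma\in\{\gamma_k:k\in\Z\}.
\end{equation}
Thus the conjugacy class of $g$ meets $\Per_n$ exactly for $n=md$. Moreover, $g\in\Per$ if and only if some $\gamma_k$ is the identity, and this condition is the same for $g$ and for its primitive $h_0^{-1}$. This proves Properties~\ref{P2} and~\ref{P3}.

For Property~\ref{P4} we must show that the elements $\gamma_kg\gamma_k^{-1}$ take exactly $d$ values. They depend only on $k$ modulo $d$, because $\gamma_{k+d}=\gamma_kh_0^{-1}$. Conversely, suppose that $\gamma_kg\gamma_k^{-1}=\gamma_lg\gamma_l^{-1}$. By \ref{H2}, $\gamma_k=\gamma_lh_0^j$ for some $j\in\Z$. The point $\gamma_kx=\gamma_lx$ lies in $I_a\cap I_b$, where $a=\gamma_kt_k$ and $b=\gamma_lt_l$. Our intervals are pairwise disjoint, so $a=b$. Hence $t_l=h_0^jt_k$, that is, $l=k+jd$.

\subsection{Property~\ref{P5}}

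We take $\xi=\id$ and the disks $\E_a$ from Section~\ref{sec:acc}. By \eqref{eq:disk}, (I) holds and $\overline{\E_a}\subseteq B(U_a)\subseteq\C$. By \eqref{eq:T} and Lemma~\ref{lem:disks},
\begin{equation}\label{eq:incl}
 g^{-1}\overline{\E_a}\subseteq\E_b\qquad\text{for all $g$ in $\mathcal T_{a,b}$.}
\end{equation}
This gives (III). Since $\infty\notin\E_b$, it also gives the rest of (II).

Let $p\in P_{a,b}$ have the fixed point $c$. The gate $t'=p^{-1}g_p^{-1}a$ is a follower of $b$. By Proposition~\ref{prop:follow}(iii), $c$ is not in $B(U_{t'})$, and hence not in $\overline{\E_{t'}}=p^{-1}g_p^{-1}\overline{\E_a}$. Applying $p$ gives (V). Consequently $p^{-n}\to c$ uniformly on the compact set $g_p^{-1}\overline{\E_a}$, and so
\[
 \{c\}\cup\bigcup_{n\in\N}p^{-n}g_p^{-1}\overline{\E_a}
\]
is compact. It lies in $\E_b$ by \eqref{eq:incl} and because $c\in\overline{W_b}\subseteq\E_b$. This gives (IV) and completes the proof of Theorem~\ref{thm:main}.\qed

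\section{An example}\label{sec:ex}

Let $\Gamma=\PSL_2(\Z)$, $Tz=z+1$ and $Lz=z/(z+1)$. The translates of $(0,+\infty)$ form a complete arc system, whose walls are the edges of the Farey tessellation. The successors of $(0,+\infty)$ are $(0,1)$ and $(1,+\infty)$. There are two orbits of gates, and representatives as in Lemma~\ref{lem:reps} are
\[
 a=\bigl((0,+\infty),\,(1,+\infty),\,(1,2)\bigr),\qquad b=\bigl((0,+\infty),\,(0,1),\,(\tfrac12,1)\bigr).
\]
Both are cuspidal. The followers of $a$ are the gates $TL^{n-1}b$, and those of $b$ are the gates $LT^{n-1}a$, with $n\in\N$. The structure tuple therefore has $I_a=(1,2)$, $I_b=(\tfrac12,1)$ and
\[
 P_{b,a}=\{TL^{-1}T^{-1}\}\text{ with }g_p=LT^{-1},\qquad P_{a,b}=\{LT^{-1}L^{-1}\}\text{ with }g_p=TL^{-1}.
\]
All other sets are empty. In the coordinates $w=x-1$ on $I_a$ and $w=1/x-1$ on $I_b$, the map $F$ exchanges the two intervals and acts by $w\mapsto 1/w-\lfloor1/w\rfloor$. So the construction returns the two-sheeted Gauss map underlying~\cite{Series, Mayer}.

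\end{document}
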